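\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}
\newcommand{\db}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\bP}{\mathbf P}

\begin{document}
\title{\bf The canonical solution of $\db$ on products of strongly pseudoconvex domains: uniform estimates in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On any product of bounded strongly pseudoconvex domains with $C^2$ boundaries, the canonical solution of $\db u=f$ satisfies $L^p$ estimates for all $1\le p\le\infty$. The factors may have any dimension and $f$ may have any degree. The solution also inherits from $f$ continuity up to the boundary and H\"older continuity of order less than $1/2$. This extends results of Dong--Pan--Zhang, Yuan and Li on $(0,1)$ forms and planar factors.
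\end{abstract}

{\small\noindent Keywords. Canonical solution, product domain, strong pseudoconvexity, heat semigroup.\\
Mathematics Subject Classification. Primary 32W05; Secondary 32A25, 32T15.}

\section{Introduction}

We extend the sup-norm estimate for the canonical solution of $\db$ on product domains from planar factors to strongly pseudoconvex factors of any dimension, and from $(0,1)$ forms to forms of any degree. The boundaries need only be $C^2$.

\begin{theorem}\label{main}
Let $\Omega=D_1\times\cdots\times D_n$, where each $D_j\subset\C^{m_j}$, $m_j\ge1$, is a bounded strongly pseudoconvex domain with $C^2$ boundary. Let $f\in L^2(\Omega)$ be a $\db$-closed $(0,q)$ form, $q\ge1$, and let $u$ be the canonical solution of $\db u=f$.
\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $\Omega$, such that
$$\|u\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)},\qquad 1\le p\le\infty.$$
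\item[(ii)] If $f$ is continuous on $\bar\Omega$, then so is $u$.
\item[(iii)] If $0<\beta<1/2$, then $\|u\|_{C^\beta(\bar\Omega)}\le C_\beta\|f\|_{C^\beta(\bar\Omega)}$.
\end{enumerate}
\end{theorem}

Here ``canonical'' means orthogonal in $L^2$ to all $\db$-closed forms, for the Euclidean metric. Other bidegrees follow coefficient by coefficient. Pseudoconvexity of the factors would not suffice: Sibony \cite{Sib} found a smooth pseudoconvex domain on which bounded data need not have bounded solutions, and Du \cite{Du} recently found one with real analytic boundary.

On a single smooth strongly pseudoconvex domain, bounded solutions go back to Henkin \cite{Hen70} and Grauert and Lieb \cite{GL}. Estimates for the canonical solution there are due to Greiner and Stein \cite{GS}, Lieb and Range \cite{LR}, and Beals, Greiner and Stanton \cite{BGS}. For $C^2$ boundaries, Lanzani and Stein \cite{LS} proved that the Bergman projection is bounded on $L^p$, $1<p<\infty$.

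The problem on products was raised for the polydisc by Kerzman \cite{Ker}. After work of Henkin \cite{Hen71}, Landucci \cite{La}, and Fassina and Pan \cite{FP} on differentiable data, Dong, Pan and Zhang \cite{DPZ} proved the uniform estimate for the canonical solution when $q=1$, $f\in C(\bar\Omega)$, and the factors are planar with $C^2$ boundaries. Yuan \cite{Yuan} and Li \cite{Li} passed to $L^p$ data, $1\le p\le\infty$, and Li allowed less regular planar factors. Non-canonical solutions with estimates were constructed by Li, Long and Luo \cite{LLL} for Lipschitz planar factors, by Loo \cite{Loo} in H\"older spaces for planar factors, and by Sergeev and Henkin \cite{SH} for strictly convex factors.

Every bounded planar domain with $C^2$ boundary is strongly pseudoconvex, so the theorem of \cite{DPZ} is contained in the case $q=m_1=\cdots=m_n=1$ of Theorem \ref{main}. Proposition \ref{planar} shows that Li's planar factors may also be used in (i), in every degree. We know of no earlier proof of the uniform estimate for the canonical solution on a product of two balls in $\C^2$, or for $q=2$ on polydiscs.

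The proofs in \cite{DPZ,Yuan,Li} rest on the planar Green's function. We use instead the heat semigroups of the factors, as Nagel and Stein \cite{NS} did for $\db_b$ on decoupled boundaries; see \cite{CS} for the $L^2$ theory on products. On one factor we prove that $(\db+\db^*)e^{-t\Box}$ has norm $O(t^{-1/2-\epsilon})$ on $L^\infty$. This step combines Pinchuk's scaling \cite{Pi}, a blow-up argument of the kind used by Simon \cite{Si}, and localized resolvent estimates in the spirit of \cite{St,Da}. The semigroup itself is not bounded on $L^\infty$, because in degree zero it contains the Bergman projection. We remove this difficulty by using $\db f=0$ to move derivatives between factors, an idea taken from \cite{La,FP,DPZ}.

No gain of regularity is possible in Theorem \ref{main}. On the bidisc, the canonical solution for $h(z_2)\,d\bar z_1$, with $h$ bounded and holomorphic, is $\bar z_1h(z_2)$; compare \cite{Ker,Li}. We do not know whether (iii) holds for $\beta\ge1/2$. For weakly pseudoconvex factors that have finite type and are convex or lie in $\C^2$, we obtain the uniform estimate only for $q=1$ (Theorem \ref{finite}).

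Sections 2--4 concern one factor. They treat, in turn, the normal component of a form, a H\"older estimate, and the heat semigroup. Section 5 proves Theorem \ref{main}, and Section 6 deals with other factors. Two lemmas are proved in the appendices.

\section{The $\db$-Neumann problem on one factor}

Let $D\subset\C^m$ be bounded and pseudoconvex. A form is a sum $u=\sum_Ju_J\,d\bar z_J$ over increasing multi-indices of all lengths, with $|u|^2=\sum|u_J|^2$. Its part of degree zero is $u_\emptyset$. Write $\partial_j=\partial/\partial z_j$, $\db_j=\partial/\partial\bar z_j$, $e_j=d\bar z_j\wedge{}$, and $\iota_j=e_j^*$. The operator
$$\D=\db+\db^*=\sum_j(e_j\db_j-\iota_j\partial_j)$$
is self-adjoint on $\Dom\db\cap\Dom\db^*$, and $\|\D u\|_2^2=\|\db u\|_2^2+\|\db^*u\|_2^2$. As a differential operator its square is $-\Delta/4$. Put $\Box=\D^2$ and $S_t=e^{-t\Box}$. By H\"ormander's theorem \cite[Chapter 4]{ChS}, $\ker\D$ is the Bergman space $A^2(D)$, and the orthogonal projection $\bP$ onto it satisfies
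\begin{equation}\label{gap}
2c_0\|u-\bP u\|_2\le\|\D u\|_2,
\end{equation}
where $c_0>0$ depends only on an upper bound for the diameter.

Now let $D=\{r<0\}$ be strongly pseudoconvex with $C^2$ boundary. We take $r\in C^2(\C^m)$ positive off $\bar D$, constant near infinity, and strictly plurisubharmonic with nonzero gradient near $bD$. Choose smooth $r^l>r$ converging to $r$ in $C^2$. After discarding finitely many $l$, the domains $D^l=\{r^l<0\}\Subset D$ are smooth and strongly pseudoconvex, and each compact subset of $D$ lies in all but finitely many of them.

\emph{Until the end of Proposition \ref{res}, $D$ and $r$ stand for $D^l$ and $r^l$, and all constants are independent of $l$.} The second derivatives of the $r^l$ are uniformly bounded and equicontinuous.

Write $r_j=\partial_jr$, let $\delta\approx|r|$ be the distance to $bD$, and set
$$d(z,\tilde z)=\Big|\sum_jr_j(z)(\tilde z_j-z_j)\Big|+|z-\tilde z|^2,\qquad
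[u]_\alpha=\sup_{z\ne\tilde z}\frac{|u(z)-u(\tilde z)|}{d(z,\tilde z)^\alpha}.$$
Then $|z-\tilde z|^2\le d(z,\tilde z)\le C|z-\tilde z|$. For $z$ near $bD$, the set $\{\tilde z\in D:d(z,\tilde z)<R\}$ has volume at most $CR^{m+1}$. For $z\in bD$ and $R\le1$ its volume is at least $cR^{m+1}$. Also $\delta(\tilde z)\le Cd(z,\tilde z)$ when $z\in bD$.

Call $u$ \emph{regular} if it is smooth on $\bar D$ and lies in $\Dom\D$. For smooth $u$ the latter condition says that the normal component
$$v=\sum_jr_j\iota_ju$$
vanishes on $bD$. By Kohn's theory \cite[Chapter 5]{ChS}, $\bP$ preserves $C^\infty(\bar D)$. So does the inverse of $\D$ on $A^2(D)^\perp$, and the square of this inverse gains half a derivative in the Sobolev scale. Hence $u$ is regular whenever $\bP u=0$ and $g=(\D-\zeta)u\in C^\infty(\bar D)$, as one sees by iterating $u=\D^{-1}g+\zeta\D^{-2}g+\zeta^2\D^{-2}u$. We use Kohn's theory only in this qualitative way.

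The next lemma is classical. Appendix A recalls its proof.

\begin{lem}\label{dir}
Let $2m<p<\infty$. There are $\lambda_0\ge1$ and $C$ with the following property. If $\lambda=|\zeta|\ge\lambda_0$, $|\Imag\zeta|\ge\lambda/4$, and $h\in W^{1,p}_0(D)$ solves $(\Delta+4\zeta^2)h=\dv F+\zeta G$, then
$$\|\nabla h\|_p+\|h/\delta\|_p+\lambda^{1-2m/p}\|h\|_\infty\le C(\|F\|_p+\|G\|_p).$$
\end{lem}

It is well known that the normal component solves a Dirichlet problem \cite{GS}. The following version uses only two derivatives of $r$.

\begin{pro}\label{normal}
Let $p,\zeta$ be as in Lemma \ref{dir}, let $u$ be regular, and put $g=(\D-\zeta)u$. Then
\begin{align}
\|\nabla v\|_p+\|v/\delta\|_p&\le C(\|g\|_p+\|u\|_p),\label{v}\\
\|u\|_\infty&\le C\lambda^{2m/p}\Big(\max_{bD}|u|+\lambda^{-1}\|g\|_p\Big).\label{max}
\end{align}
\end{pro}

\begin{proof}
The forms $g_j=(\D-\zeta)(r_ju)$ satisfy $|g_j|\le C(|g|+|u|)$, and
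$$-(\Delta/4+\zeta^2)v=\sum_j\iota_j(\D+\zeta)g_j.$$
Lemma \ref{dir} gives \eqref{v}. Let $H$ be the harmonic extension of $u|_{bD}$. Then $|H|\le\max_{bD}|u|$ and
$-(\Delta/4+\zeta^2)(u-H)=(\D+\zeta)g+\zeta^2H$. Lemma \ref{dir} applied to $u-H$ gives \eqref{max}.
\end{proof}

\section{A H\"older estimate on one factor}

\subsection{Rescaling}

Consider a sequence of our domains, points $z^k$ in their closures with $r(z^k)\to0$, and numbers $\eta=\eta_k\to0^+$. We often omit $k$, and we pass to subsequences freely. After a translation and a unitary map, $z^k=0$ and
$$\kappa^{-1}r(z)=-\eta b_k+\Real(z_m+Q(z))+\ell(z)+o(|z|^2),\qquad \kappa=|\nabla r(0)|\approx1,\quad b_k\ge0.$$
Here $Q$ is a holomorphic quadratic form, and $\ell\ge c|z|^2$ is a Hermitian form that is diagonal in $z'=(z_1,\dots,z_{m-1})$ when $z_m=0$. The remainder has gradient $o(|z|)$, uniformly in $k$. We may assume that $Q$ converges, that $b_k\to b\in[0,\infty]$, and that $\ell(z',0)\to\sum_{j<m}\mu_j|z_j|^2$ with $\mu_j>0$.

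Fix a small ball $B_0$ about $0$, with radius independent of $k$. On it use the holomorphic coordinates
$$w=\Psi_k(z)=\big(\eta^{-1/2}z',\ \eta^{-1}(z_m+Q(z))\big),\qquad |w|_*=|w'|^2+|w_m|.$$
Then $d(0,z)\approx\eta|w|_*$ and $dV(z)=\eta^{m+1}\mathcal J_k\,dV(w)$, where $\mathcal J_k\approx1$ and $\mathcal J_k\to1$ locally uniformly. Put $\U_k=\Psi_k(D\cap B_0)$ and $\varrho_k=-(\kappa\eta)^{-1}r\circ\Psi_k^{-1}$. If $b=\infty$, the $\U_k$ exhaust $\U:=\C^m$. If $b<\infty$, then $\varrho_k$ converges locally uniformly to the defining function of the Siegel domain
$$\U=\{\varrho>0\},\qquad \varrho(w)=b-\Real w_m-\sum_{j<m}\mu_j|w_j|^2.$$

Suppose $b<\infty$. The Bergman kernel of $\U$ is $c_1\Phi^{-m-1}$, where $c_1>0$ and
$$\Phi(w,\xi)=2b-w_m-\bar\xi_m-2\sum_{j<m}\mu_jw_j\bar\xi_j,\qquad \Real\Phi\ge\varrho(w)+\varrho(\xi).$$
For $H$ holomorphic on $\U$ and $\xi\in\U$ we have
\begin{align}
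H(\xi)&=c_1\int_\U H\,\overline{\Phi(\cdot,\xi)}^{\,-m-1}&&\text{if }|H|\le C\varrho^{-\gamma},\ 0<\gamma<\tfrac12,\label{rep1}\\
\partial_mH(\xi)&=(m+1)c_1\int_\U H\,\overline{\Phi(\cdot,\xi)}^{\,-m-2}&&\text{if }|H|\le C(1+|w|_*)^\alpha,\ 0<\alpha<1.\label{rep2}
\end{align}
Indeed, both formulas hold for $H\cdot(1+\varepsilon(b-w_m))^{-m-2}\in A^2(\U)$, and dominated convergence applies as $\varepsilon\to0$.

Fix $\chi\in C_c^\infty(B_0)$ equal to $1$ near $0$. For fixed $\xi\in\U$, define on $D$
$$\Theta=\eta\,\Phi(\Psi_k(\cdot),\xi),\qquad \phi_k=\chi\,\Theta^{-m-1},\qquad \tilde\phi_k=\chi\,\Theta^{-m-2}.$$

\begin{lem}\label{test}
For large $k$ we have $|\Phi(w,\xi)|\ge c(1+|w|_*)$ on $\U_k$, and
$$\|\phi_k-\bP\phi_k\|_2+\|\tilde\phi_k-\bP\tilde\phi_k\|_2\le C,\qquad
\|\phi_k\|_1+\Big|\int_D\tilde\phi_k\Big|\le C\log\frac1\eta .$$
\end{lem}

\begin{proof}
On $\U_k$ we have $\Real w_m\le b_k-c|w'|^2$. Thus $|\Phi|\ge|w_m|-C(1+|w'|)\ge c|w|_*$ when $|w|_*$ is large. On bounded parts of $\U_k$, $\Real\Phi\ge\varrho(\xi)/2$ for large $k$. This proves the first bound, that is, $|\Theta|\ge c(\eta+d(0,\cdot))$.

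It follows that $\db\phi_k$ and $\db\tilde\phi_k$ are uniformly bounded, so \eqref{gap} gives the $L^2$ bounds. It also follows that $\int_{D\cap B_0}|\Theta|^{-m-1}\le C\log(1/\eta)$, which bounds $\|\phi_k\|_1$.

The vector field $T=\bar r_m\partial_m-r_m\db_m$ annihilates $r$. The function $T\Theta=-\bar r_m(1+\partial_mQ)$ is bounded in $C^1(B_0)$ and bounded away from zero. Write
$$\tilde\phi_k=-\frac{\chi}{(m+1)T\Theta}\,T(\Theta^{-m-1})$$
and integrate by parts. There is no boundary term, so $|\int_D\tilde\phi_k|\le C\int_{D\cap B_0}|\Theta|^{-m-1}$.
\end{proof}

\subsection{The Bergman projection}

The next estimate is weaker than the theorem of \cite{LS}. We prove it because we need it uniformly in $l$.

\begin{pro}\label{berg}
For $p<\infty$ and $f\in C^\infty(\bar D)$, one has $\|\bP f\|_p\le C_p\|f\|_\infty$.
\end{pro}

\begin{proof}
It suffices to prove $|r|^\gamma|\bP f|\le C_\gamma\|f\|_\infty$ for $0<\gamma<1/2$. If this fails, there are functions $f_k$ with $\|f_k\|_\infty\to0$ such that $|r|^\gamma|\bP f_k|$ has maximum $1$, attained at some $z^k$. Since $\|\bP f_k\|_2\to0$, we have $r(z^k)\to0$.

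Rescale with $\eta=|r(z^k)|/\kappa$, so that $b=1$. The holomorphic functions $U_k=(\kappa\eta)^\gamma(\bP f_k)\circ\Psi_k^{-1}$ satisfy $|U_k|\le\varrho_k^{-\gamma}$. They converge locally uniformly on $\U$ to some $U$ with $|U|\le\varrho^{-\gamma}$ and $|U(0)|=1$. With $\xi=0$, Lemma \ref{test} gives
$$\int_{\U_k}U_k\,\bar\Phi^{-m-1}(\chi\circ\Psi_k^{-1})\,\mathcal J_k=(\kappa\eta)^\gamma\langle f_k,\bP\phi_k\rangle=O\big(\eta^\gamma\log(1/\eta)\big)\to0.$$
Since $\partial r/\partial\Real z_m\ge c$ on $B_0$,
$$\int_{\U_k\cap\{|w|_*\le R\}}\varrho_k^{-a}\le CR^{m+1-a}\qquad(R\ge1,\ 0<a<1).$$
Taking $a=2\gamma$ shows that the integrands above are uniformly integrable on bounded sets. Taking $a=\gamma$ shows that their tails are $O(R^{-\gamma})$. Hence $\int_\U U\bar\Phi^{-m-1}=0$. By \eqref{rep1}, $U(0)=0$, a contradiction.
\end{proof}

\subsection{The H\"older estimate}

On $\U$, with derivatives taken in $w$, put
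$$Z_j=\partial_j-2\mu_j\bar w_j\partial_m,\qquad \mathcal B=\sum_{j<m}(e_j\db_j-\iota_jZ_j).$$
The following Liouville theorem is proved in Appendix B.

\begin{lem}\label{liou}
Let $0<\alpha<1/2$, and let $U$ be a continuous form on $\U$ with
$$\iota_mU=0,\qquad \db_mU=0,\qquad \mathcal BU=0,\qquad |U|\le C(1+|w|_*)^\alpha.$$
Then $U_\emptyset$ is holomorphic and the other coefficients of $U$ are constant. If $b=\infty$ or $\partial_mU_\emptyset=0$, then $U_\emptyset$ is constant too.
\end{lem}

\begin{pro}\label{hold}
Let $p<\infty$ and $0<\alpha<\frac12-\frac{m+1}p$. Every regular $u$ with $\bP u=0$ satisfies
$$[u]_\alpha\le C(\|\D u\|_p+\|u\|_\infty).$$
\end{pro}

\begin{proof}
Otherwise there are such forms $u_k$ with $[u_k]_\alpha=1$ and $\|\D u_k\|_p+\|u_k\|_\infty\to0$. By \eqref{v} with $\zeta=i\lambda_0$, their normal components satisfy $\|\nabla v_k\|_p\to0$. Choose $z^k\ne\tilde z^k$ with
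$$|u_k(z^k)-u_k(\tilde z^k)|\ge\tfrac12\eta^\alpha,\qquad \eta=d(z^k,\tilde z^k).$$
Then $\eta\to0$. By interior ellipticity of $\D$, $u_k\to0$ in $C^{1-2m/p}$ on compact subsets. Since $2\alpha<1-2m/p$, we must have $r(z^k)\to0$.

Rescale, and define coefficient by coefficient
$$U_k=\eta^{-\alpha}\big(u_k\circ\Psi_k^{-1}-u_k(0)\big).$$
Then $|U_k|\le C|w|_*^\alpha$. For $w,\tilde w$ in a bounded set, the corresponding points satisfy $d(z,\tilde z)\le C\eta|w-\tilde w|$, because $r_j(z)=O(\sqrt\eta)$ for $j<m$. So the $U_k$ are uniformly H\"older on bounded parts of $\bar\U_k$. They converge to a form $U$, continuous on $\bar\U$, with $|U|\le C|w|_*^\alpha$. The points $\Psi_k(\tilde z^k)$ stay bounded, and $|U|\ge1/2$ at their limit. As $U(0)=0$, the form $U$ is not constant.

We check the hypotheses of Lemma \ref{liou}. For bounded $w$ we have $|z|=O(\sqrt\eta)$, so Morrey's inequality gives
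$$\tfrac\kappa2\iota_m(u_k(z)-u_k(0))=v_k(z)-v_k(0)+O(\sqrt\eta)=O(\eta^{1/2-m/p})=o(\eta^\alpha).$$
Hence $\iota_mU=0$. Next, differentiating the definition of $v_k$ in $z_m$ and solving for $\iota_m\partial_mu_k$, we find on $D\cap B_0$ that
\begin{equation}\label{split}
\sum_{j<m}\Big(e_j\db_j-\iota_j\big(\partial_j-\tfrac{r_j}{r_m}\partial_m\big)\Big)u_k+e_m\db_mu_k=F_k,
\end{equation}
where $F_k=\D u_k+O(|\nabla v_k|+|u_k|)\to0$ in $L^p$. For bounded $w$ and $j<m$,
$$r_j/r_m=\partial_jQ+2\sqrt\eta\,\mu_j\bar w_j+o(\sqrt\eta).$$
In the coordinates $w$ we therefore have
\begin{gather*}
\sqrt\eta\,\big(\partial_{z_j}-\tfrac{r_j}{r_m}\partial_{z_m}\big)=Z_j+o(1)\,\partial_{w_m},\\
\sqrt\eta\,\db_{z_j}=\db_{w_j}+\eta^{-1/2}\overline{\partial_jQ}\;\db_{w_m},\qquad
\eta\,\db_{z_m}=(1+o(1))\,\db_{w_m}.
\end{gather*}
All coefficients converge locally uniformly, and their derivatives in $w_m$ and $\bar w_m$ tend to zero. Moreover
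$$\|\eta^{1/2-\alpha}F_k\circ\Psi_k^{-1}\|_p\le C\eta^{1/2-\alpha-(m+1)/p}\|F_k\|_p\to0.$$
Multiply \eqref{split} by $\eta^{1-\alpha}$ and pass to the limit in distributions. This gives $e_m\db_mU=0$, hence $\db_mU=0$. Now apply $\eta^{1/2-\alpha}e_m$ to \eqref{split}, which kills the last term on the left. The limit is $e_m\mathcal BU=0$, hence $\mathcal BU=0$.

If $b=\infty$, Lemma \ref{liou} already gives a contradiction. Let $b<\infty$ and $\xi\in\U$. Since $\bP u_k=0$, Lemma \ref{test} gives
$$\eta^{1-\alpha}\big\langle u_{k,\emptyset}-u_{k,\emptyset}(0),\tilde\phi_k\big\rangle=O\big(\eta^{1-\alpha}\log(1/\eta)\big)\to0.$$
The left side equals $\int_{\U_k}U_{k,\emptyset}\bar\Phi^{-m-2}(\chi\circ\Psi_k^{-1})\mathcal J_k$. Its integrand is dominated by $C(1+|w|_*)^{\alpha-m-2}\in L^1(\C^m)$. So $\int_\U U_\emptyset\bar\Phi^{-m-2}=0$. As $U_\emptyset$ is holomorphic, \eqref{rep2} gives $\partial_mU_\emptyset(\xi)=0$. By Lemma \ref{liou}, $U$ is constant, a contradiction.
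\end{proof}

\section{The heat semigroup on one factor}

Let $\Gamma$ be the union of the four rays $\pm(c_0+xe^{\pm i\pi/8})$, $x\ge0$. By \eqref{gap}, it surrounds the nonzero spectrum of $\D$. On $\Gamma$ we have
$$\|(\D-\zeta)^{-1}\|_{L^2\to L^2}\le C/|\zeta|,\qquad |\zeta|\ge c_0,\qquad \Real\zeta^2\ge|\zeta|^2/\sqrt2,$$
and $|\Imag\zeta|\ge|\zeta|/4$ when $|\zeta|$ is large. Below, $C^0$ carries the sup norm.

\begin{pro}\label{res}
Let $0\le\beta<1/2$ and $\epsilon>0$. For $f\in C^\infty(\bar D)$ and $\zeta\in\Gamma$,
$$\|(\D-\zeta)^{-1}(f-\bP f)\|_{C^\beta(\bar D)}\le C|\zeta|^{-1+2\beta+\epsilon}\|f\|_\infty.$$
\end{pro}

\begin{proof}
Put $g=f-\bP f$, $u=(\D-\zeta)^{-1}g$ and $\lambda=|\zeta|$. Then $u$ is regular and $\bP u=0$. Take $p$ large, and set
$$\alpha=\tfrac12-\tfrac{m+2}p>\beta,\qquad M=\|u\|_\infty,\qquad N=\|g\|_p.$$
By Propositions \ref{berg} and \ref{hold},
\begin{equation}\label{start}
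N\le C\|f\|_\infty,\qquad [u]_\alpha\le C(N+\lambda M).
\end{equation}
We claim that $M\le C\lambda^{-1+\gamma}N$, where $\gamma=\gamma(p)\to0$ as $p\to\infty$. Granting this, \eqref{start} gives $\|u\|_{C^\alpha}\le C\lambda^\gamma N$. Interpolation gives $\|u\|_{C^\beta}\le C\lambda^{-1+\beta/\alpha+\gamma}N$, which proves the proposition.

Averaging over balls of radius $\tau$ shows that $M\le C_\tau\|u\|_2+C\tau^\alpha[u]_\alpha$. For $\lambda$ in a bounded range, the claim follows on taking $\tau$ small. So let $\lambda$ be large. Choose $z^0\in bD$ where $|u|$ is largest on $bD$, and put $M_*=|u(z^0)|+N/\lambda$. By \eqref{max} and \eqref{start},
\begin{equation}\label{star}
M\le C\lambda^{2m/p}M_*,\qquad [u]_\alpha\le C\lambda^{1+2m/p}M_*.
\end{equation}
Write $d=d(z^0,\cdot)$ and $\eta_0=c\lambda^{-(1+2m/p)/\alpha}$, with $c$ small. On $E=D\cap\{d<\eta_0\}$ we have $|u-u(z^0)|\le M_*/2$. Hence
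\begin{equation}\label{avg}
M_*\le C\eta_0^{-(m+1)/2}\|u\|_{L^2(E)}+2N/\lambda.
\end{equation}

Let $\psi=(1+d/\eta)^{-m-2}$, where $\eta=K\lambda^{-2}\ge\eta_0$ and $K$ is a large constant. Since $u\in\Dom\db^*$,
$$\langle\D u,\psi u\rangle=2\Real\langle\db u,\psi u\rangle+\Big\langle\sum_j(\partial_j\psi)\iota_ju,u\Big\rangle.$$
Almost everywhere $\partial_jd=\omega r_j+O(\sqrt d)$, where $|\omega|=1/2$ and $\omega$ does not depend on $j$. As $\delta\le Cd$,
$$\Big|\sum_j(\partial_j\psi)\iota_ju\Big|\le C\psi\,\frac{|v|+\sqrt d\,|u|}{\eta+d}\le C\psi\Big(\frac{|v|}\delta+\frac{\lambda}{\sqrt K}|u|\Big).$$
Insert $\D u=\zeta u+g$ and take imaginary parts. For large $K$ this yields
$$\frac\lambda8\int\psi|u|^2\le C\int\psi\,\big(|g|+|v|/\delta\big)|u|.$$
Now $\int\psi\le C\eta^{m+1}$. H\"older's inequality and \eqref{v} give
$$\lambda\|u\|_{L^2(E)}\le C\lambda\|\psi^{1/2}u\|_2\le C\eta^{(m+1)(1/2-1/p)}(N+M).$$
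Together with \eqref{star} and \eqref{avg}, this shows that
$$M\le C\lambda^{-1+\gamma}(N+M),\qquad \gamma=\frac{2m}p+(m+1)\Big(\frac{1+2m/p}{2\alpha}-1+\frac2p\Big).$$
For large $p$ we have $\gamma<1$, and for large $\lambda$ the last $M$ is absorbed. The claim follows.
\end{proof}

We now return to the original domain.

\begin{theorem}\label{heat}
Let $D$ be a bounded strongly pseudoconvex domain with $C^2$ boundary. For $0\le\beta<1/2$, $\epsilon>0$, and every bounded form $f$,
$$\|\D S_tf\|_{C^\beta(\bar D)}\le Ct^{-1/2-\beta-\epsilon}e^{-ct}\|f\|_\infty,\qquad t>0.$$
\end{theorem}

\begin{proof}
By mollification we may assume $f\in C^\infty(\bar D)$. On $D$ and on each $D^l$, the spectral theorem gives, for the appropriate orientation of $\Gamma$,
\begin{equation}\label{cauchy}
\D S_tf=\frac1{2\pi i}\int_\Gamma\zeta e^{-t\zeta^2}(\zeta-\D)^{-1}f\,d\zeta.
\end{equation}
Neither side changes if $f$ is replaced by $f-\bP f$. So Proposition \ref{res} proves the estimate on $D^l$, uniformly in $l$.

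Fix a nonreal $\zeta\in\Gamma$ and let $u_l=(\D-\zeta)^{-1}f$ on $D^l$. Extend $u_l$, $\db u_l$ and $\db^*u_l$ by zero to $D$. They are bounded in $L^2$; let $u$, $a$, $a^*$ be weak limits along a subsequence. Then $\db u=a$ in $D$. Every $\varphi\in\Dom\db$ on $D$ restricts to an element of $\Dom\db$ on $D^l$, so $\langle u,\db\varphi\rangle=\langle a^*,\varphi\rangle$. Thus $u\in\Dom\D$ and $(\D-\zeta)u=f$. Hence the resolvents converge weakly. By \eqref{cauchy} and dominated convergence, so do the forms $\D S_tf$. The uniform $C^\beta$ bounds pass to the limit.
\end{proof}

\begin{cor}\label{four}
Let $X$ be $L^p(D)$, $1\le p\le\infty$, or $C(\bar D)$, and let $\theta>0$. Alternatively let $X=C^\beta(\bar D)$, $0<\beta<1/2$, and let $\theta>\beta$. Then, in the operator norm of $X$ and with constants independent of $p$,
\begin{equation}\label{H}
\|\db S_t\|+\|\db^*S_t\|+t^{1/2}\big(\|\db^*\db S_t\|+\|\db\db^*S_t\|\big)\le Ct^{-1/2-\theta}e^{-ct}.
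\end{equation}
\end{cor}

\begin{proof}
The operator $\D S_t$ is self-adjoint, so its $L^\infty$ bound gives the same bound on $L^1$, and then on $L^p$. It maps $L^\infty$ into $C^\beta(\bar D)\subset C(\bar D)$. Separating degrees gives the bounds for $\db S_t$ and $\db^*S_t$. Each of the other two operators is a product of $\db S_{t/2}$ and $\db^*S_{t/2}$. In the H\"older case, we use the $L^\infty$ bound for the factor applied first.
\end{proof}

\section{Proof of the main theorem}

\subsection{A formula for the canonical solution}

In this subsection the $D_j$ are any bounded pseudoconvex domains. Let $R$ be an operator on forms on $D_j$ that shifts degrees by a fixed integer $\deg R$. It acts on $\Omega$ by
$$R(\varphi_1\wedge\cdots\wedge\varphi_n)=(-1)^{\deg R\,(\deg\varphi_1+\cdots+\deg\varphi_{j-1})}\varphi_1\wedge\cdots\wedge R\varphi_j\wedge\cdots\wedge\varphi_n.$$
Two operators from different factors anticommute if both have odd degree, and commute otherwise. We mark the factor by writing $\db_{(j)}$, $S_t^j$, and so on. Thus $\db=\sum_j\db_{(j)}$ on $\Omega$.

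Call such an $R$ \emph{admissible} if it is bounded on $L^2$ and $R\db$ extends to a bounded operator $R'$ on $L^2$. Then $R'$ is admissible and $R''=0$. For example, $S_t'=\db S_t$ and $(\db^*S_t)'=\db^*\db S_t$.

\begin{lem}\label{move}
Let $R_j$ be admissible on $D_j$, and let $f\in L^2(\Omega)$ be $\db$-closed. Then
$$\sum_{j=1}^n(-1)^{\deg R_{j+1}+\cdots+\deg R_n}R_1\cdots R_j'\cdots R_nf=0.$$
\end{lem}

\begin{proof}
We have $\langle f,\sum_j\db^*_{(j)}(\psi_1\wedge\cdots\wedge\psi_n)\rangle=0$ for $\psi_j\in C_c^\infty(D_j)$. Such forms are dense in $\Dom\db^*$ for the graph norm, so the identity holds for all $\psi_j\in\Dom\db^*$. Admissibility says that $R_j^*$ maps $L^2$ into $\Dom\db^*$, with $\db^*R_j^*=(R_j')^*$. Take $\psi_j=R_j^*\varphi_j$, with $\varphi_j\in L^2(D_j)$ arbitrary of pure degree.
\end{proof}

\begin{pro}\label{formula}
Let $f\in L^2(\Omega)$ be $\db$-closed of positive degree, and put $\mathbf S_t=S_t^1\cdots S_t^n$. The canonical solution of $\db u=f$ is
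$$u=\int_0^\infty\sum_{j=1}^n\db^*_{(j)}\mathbf S_tf\,dt.$$
\end{pro}

\begin{proof}
By \eqref{gap}, the integrand has $L^2$ norm $O(t^{-1/2}e^{-ct})$. Lemma \ref{move} gives $\sum_i\db_{(i)}\mathbf S_th=0$ for every closed $h\in L^2$. Hence the integrand is orthogonal to all such $h$. Also
$$\db\sum_j\db^*_{(j)}\mathbf S_tf=\sum_j\Box_{(j)}\mathbf S_tf-\sum_j\db^*_{(j)}\sum_i\db_{(i)}\mathbf S_tf=-\frac d{dt}\mathbf S_tf.$$
Finally, $\mathbf S_tf\to f$ as $t\to0$, and $\mathbf S_tf\to\bP_1\cdots\bP_nf=0$ as $t\to\infty$.
\end{proof}

\subsection{Estimates on the product}

We use a space $X$ of forms on $\Omega$, and spaces $X_j$ on the factors, in one of three ways:
\begin{enumerate}
\item[(a)] $X=L^p(\Omega)$ and $X_j=L^p(D_j)$;
\item[(b)] $X=C(\bar\Omega)$ and $X_j=C(\bar D_j)$;
\item[(c)] for a fixed $k$, $X_k=C^\beta(\bar D_k)$, $X_j=L^\infty(D_j)$ for $j\ne k$, and $X$ has the norm
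$$\|f\|_\infty+\sup_{0\ne h\in\C^{m_k}}|h|^{-\beta}\|f(\cdot+h)-f\|_{L^\infty(\Omega\cap(\Omega-h))}.$$
\end{enumerate}
An operator $R$ that is bounded on $L^2(D_j)$ and on $X_j$ acts on $X\cap L^2(\Omega)$ with norm at most $C\|R\|$, where $\|R\|$ is its norm on $X_j$. This is seen slice by slice, using the Stone--Weierstrass theorem for continuity in case (b). Moreover, if a family $F_\sigma\in X$ is continuous in $L^2$ and has integrable $X$ norms, then $\int F_\sigma\,d\sigma\in X$ and Minkowski's inequality holds.

\begin{theorem}\label{prod}
Let the $D_j$ be bounded and pseudoconvex. Suppose that \eqref{H} holds on each $X_j$ with an exponent $\theta_j>0$, and that $\theta_1+\cdots+\theta_n<1/2$. If $f\in X\cap L^2(\Omega)$ is $\db$-closed of positive degree, then the canonical solution lies in $X$ and $\|u\|_X\le C\|f\|_X$.
\end{theorem}

\begin{proof}
For an admissible $R$ and $s>0$, put $|R|_s=\|R\|+s^{1/2}\|R'\|$. For $\sigma\le s$ we have
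\begin{equation}\label{mono}
|R|_\sigma\le|R|_s,\qquad |R'|_\sigma\le s^{-1/2}|R|_s.
\end{equation}
For $\Lambda\subset\{1,\dots,n\}$ write $\theta_\Lambda=\sum_{i\in\Lambda}\theta_i$. We prove by induction on $|\Lambda|$ that
\begin{equation}\label{ind}
\Big\|\prod_{i\notin\Lambda}R_i\prod_{i\in\Lambda}S_t^i\,f\Big\|_X\le Cs^{-\theta_\Lambda}\prod_{i\notin\Lambda}|R_i|_s\;\|f\|_X
\end{equation}
for all $0<s\le\min(t,1)$ and all admissible $R_i$ with $|R_i|_s<\infty$. This is clear for $\Lambda=\emptyset$.

Let $j\in\Lambda$. On $D_j$, let $\pi_0$ be the projection onto degree zero, and put
$$A=\pi_0+(S_t-\bP)-\pi_0(S_s-\bP),\qquad B_\sigma=\pi_0\db^*S_\sigma.$$
Since $B_\sigma'=\pi_0\Box S_\sigma$ and $\pi_0\bP=\bP$,
\begin{equation}\label{dec}
S_t=A-\int_0^sB_\sigma'\,d\sigma
\end{equation}
strongly in $L^2$. We have $S_t-\bP=\int_t^\infty\Box S_\sigma\,d\sigma$. We also have $A'=\db S_t$, because $\pi_0\db=0$. So \eqref{H} gives
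$$|A|_s\le Cs^{-\theta_j},\qquad |B_\sigma|_\sigma\le C\sigma^{-1/2-\theta_j}.$$

Substitute \eqref{dec} for $S_t^j$ in \eqref{ind}. The term with $A$ satisfies the required bound by the inductive hypothesis. In the term with $B_\sigma'$, Lemma \ref{move} lets us replace $B'_\sigma$ by $B_\sigma$ and move the prime to another factor $i\ne j$, summing over $i$ with signs. We estimate each summand by the inductive hypothesis, with $\sigma$ in place of $s$.

If $i\notin\Lambda$, we use the set $\Lambda\setminus\{j\}$ and \eqref{mono}. If $i\in\Lambda$, we use the set $\Lambda\setminus\{i,j\}$ and the bound
$$|(S_t^i)'|_\sigma=\|\db S_t^i\|\le Cs^{-1/2}\sigma^{-\theta_i}.$$
In both cases the summand has norm at most
$$Cs^{-1/2}\sigma^{-1/2-\theta_\Lambda}\prod_{k\notin\Lambda}|R_k|_s\;\|f\|_X.$$
Since $\theta_\Lambda<1/2$, integration over $0<\sigma<s$ gives \eqref{ind}.

Now take $s=\min(t,1)$, $\Lambda=\{1,\dots,n\}\setminus\{j\}$ and $R_j=\db^*S_t$. By \eqref{ind} and \eqref{H},
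$$\|\db^*_{(j)}\mathbf S_tf\|_X\le Cs^{-1/2-\theta_1-\cdots-\theta_n}e^{-ct}\|f\|_X.$$
This is integrable over $t>0$, and Proposition \ref{formula} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Corollary \ref{four} and Theorem \ref{prod}. Cases (a) and (b), with $\theta_j=1/(4n)$, give (i) and (ii). In case (c), take $\theta_k=\beta+\epsilon$ and $\theta_j=\epsilon$ for $j\ne k$, where $\beta+n\epsilon<1/2$. This bounds the H\"older norm of $u$ in the $k$th group of variables. Summing over $k$ gives (iii).
\end{proof}

If $\bP_\Omega$ is the orthogonal projection onto the $\db$-closed forms, then $h-\bP_\Omega h$ is the canonical solution with datum $\db h$. So we obtain the following estimate, which for functions concerns the Bergman projection.

\begin{cor}
Let $\Omega$ be as in Theorem \ref{main}, and let $h\in\Dom\db$ have any degree. Then
$$\|\bP_\Omega h\|_p\le\|h\|_p+C\|\db h\|_p,\qquad 1\le p\le\infty.$$
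If $h$ and $\db h$ are continuous on $\bar\Omega$, then so is $\bP_\Omega h$.
\end{cor}

\section{Other factors}

The next hypothesis holds for both classes of planar domains treated by Li \cite[Section 2]{Li}: simply connected $C^{1,\alpha}$ domains, and piecewise $C^1$ domains with a uniform exterior ball condition.

\begin{pro}\label{planar}
Theorem \ref{main}(i) remains true if some of the factors are bounded planar domains whose Green's functions satisfy $|\nabla_zG(z,w)|\le C/|z-w|$.
\end{pro}

\begin{proof}
On such a domain $D$, the operator $\Box$ on $(0,1)$ forms is $-\Delta/4$ with Dirichlet conditions. As on any bounded open set, its heat kernel satisfies
$$|H_t(z,w)|+t|\Delta_zH_t(z,w)|\le Ct^{-1}e^{-c|z-w|^2/t-ct};$$
see \cite{Da} and \cite[Chapter 6]{Ou}. Let $h=H_t(\cdot,w)$ and $\tau=\sqrt t$. Let $\chi$ be a standard cutoff that equals $1$ on $B(z,\tau)$ and is supported in $B(z,2\tau)$. Represent $\chi h$ as the Green potential of $-\Delta(\chi h)$, and bound $\int_{D\cap B(z,2\tau)}|\nabla h|$ by Caccioppoli's inequality. This gives
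$$|\nabla h(z)|\le C\sup_{D\cap B(z,3\tau)}\big(\tau|\Delta h|+\tau^{-1}|h|\big)\le Ct^{-3/2}e^{-c'|z-w|^2/t-ct}.$$
By Schur's test, $\db^*S_t$ and its adjoint $\db S_t$ have norm $O(t^{-1/2}e^{-ct})$ on every $L^p$. Hence \eqref{H} holds for every $\theta>0$, and Theorem \ref{prod} applies.
\end{proof}

For $(0,1)$ forms the heat semigroup can be avoided.

\begin{theorem}\label{finite}
Let each $D_j$ be a bounded pseudoconvex Lipschitz domain such that
\begin{enumerate}
\item[(1)] its Bergman projection $\bP_j$ is bounded on $L^p(D_j)$ for $2\le p<\infty$;
\item[(2)] for some $\gamma>0$, $\|h-\bP_jh\|_{C^\gamma}\le C\|\db h\|_\infty$ for all functions $h\in L^2(D_j)$ with $\db h$ bounded.
\end{enumerate}
Then for every bounded $\db$-closed $(0,1)$ form $f$ on $D_1\times\cdots\times D_n$, the canonical solution satisfies $\|u\|_\infty\le C\|f\|_\infty$.
\end{theorem}

Conditions (1) and (2) hold for smooth pseudoconvex domains of finite type in $\C^2$, by \cite{NRSW} and \cite{FK} respectively. They hold for smooth convex domains of finite type, by the $L^p$ and H\"older bounds for $\bP_j$ in \cite{MS} and the H\"older solutions of \cite{Cu,DFF}. They hold for $C^2$ strongly pseudoconvex domains, by \cite{LS} and by Theorem \ref{heat} integrated in $t$. Factors of these kinds may be mixed.

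\begin{proof}
Put $Q_j=I-\bP_j$. Since $\bP_1\cdots\bP_nu=0$, the function $u$ is a signed sum of the terms $\prod_{j\in\Lambda}Q_ju$ with $\Lambda\ne\emptyset$. On $D_j$, let $M_kh(z)$ be the average of $h$ over $D_j\cap B(z,2^{-k})$, and let $M_{-1}=0$. Put $Q_{j,k}=(M_k-M_{k-1})Q_j$, so that $Q_j=\sum_{k\ge0}Q_{j,k}$ strongly in $L^2$. By (1) with $p$ large, and by (2),
$$\|Q_{j,k}h\|_\infty\le C_\epsilon2^{\epsilon k}\|h\|_\infty,\qquad \|Q_{j,k}h\|_\infty\le C2^{-\gamma k}\|\db h\|_\infty,$$
where $\gamma$ is now the smallest of the exponents in (2). In $\prod_{j\in\Lambda}Q_{j,k_j}u$, apply first a factor with the largest $k_j$, and use the second bound for it on almost every slice. Use the first bound for the other factors. The result is at most $C2^{-(\gamma-n\epsilon)\max k_j}\|f\|_\infty$, which is summable when $\epsilon<\gamma/n$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{dir}}

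Let $R=(\Delta+4\zeta^2)^{-1}$ with Dirichlet conditions. The number $4\zeta^2$ lies outside a fixed sector about the positive axis. So Agmon's resolvent estimate \cite{Ag} gives
$$\lambda^2\|Rg\|_s+\lambda\|\nabla Rg\|_s\le C\|g\|_s,\qquad 1<s<\infty,$$
for large $\lambda$. The case $s=p/(p-1)$ and duality give $\lambda\|R\dv F\|_p\le C\|F\|_p$. Hence $\lambda\|h\|_p\le C(\|F\|_p+\|G\|_p)$.

Write $\Delta h=\dv F+G_1$, with $G_1=\zeta G-4\zeta^2h$. On a ball $B$ of radius $1/\lambda$ centered in $\bar D$, the local $W^{1,p}$ estimate for the Dirichlet problem \cite{ADN} reads
$$\|\nabla h\|_{L^p(D\cap B)}\le C\big\||F|+\lambda^{-1}|G_1|+\lambda|h|\big\|_{L^p(D\cap2B)}.$$
Summing $p$th powers over a cover with bounded overlap bounds $\|\nabla h\|_p$. Both cited estimates are proved by flattening the boundary, and their constants are uniform over our $C^2$-convergent family of domains. The remaining two terms are bounded by Hardy's inequality and by $\|h\|_\infty\le C\|\nabla h\|_p^{2m/p}\|h\|_p^{1-2m/p}$. \qed

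\section{Proof of Lemma \ref{liou}}

The fields $Z_j$ commute with one another, and $[\db_j,Z_k]=-2\mu_j\delta_{jk}\partial_m$. Therefore
$$\mathcal B^2=-\sum_{j<m}Z_j\db_j+2\sum_{j<m}\mu_je_j\iota_j\partial_m.$$
With $\mu_J=\sum_{j\in J}\mu_j$, each coefficient of $U$ thus satisfies
\begin{equation}\label{scal}
\sum_{j<m}Z_j\db_jU_J=2\mu_J\partial_mU_J,\qquad \db_mU_J=0.
\end{equation}
Adding a large multiple of $\partial_m\db_mU_J=0$ makes the first equation locally elliptic, so $U$ is smooth. If $\partial_mU_J=0$, then $U_J$ is a harmonic function of $w'\in\C^{m-1}$ of growth $O(|w'|^{2\alpha})$, hence constant. If $b=\infty$, Liouville's theorem in $w_m$ gives $\partial_mU=0$, and we are done.

Let $b<\infty$ and $J\ne\emptyset$, so that $\mu_J>0$. For an integer $\nu\ge1$, put $W=\partial_m^\nu U_J$ and $a=2\nu+1$. Then $W$ satisfies \eqref{scal}, and Cauchy's estimates give
$$|W|\le C_\nu\varrho^{-\nu}(1+|w|_*)^\alpha.$$
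Fix $\varepsilon>0$ and put $\varrho_\varepsilon=\max(\varrho-\varepsilon,0)$. For $R\ge1$ let
$$I(R)=\int_{|w|_*\le R}\varrho_\varepsilon^{a-1}|W|^2,\qquad\text{so that}\quad I(R)\le C_\nu R^{m+2}.$$
Let $\chi$ be a cutoff that equals $1$ on $\{|w|_*\le R\}$, is supported in $\{|w|_*\le2R\}$, and satisfies $\sum|Z_j\chi|^2+|\partial_m\chi|\le C/R$.

Multiply the equation for $W$ by $\chi^2\varrho_\varepsilon^a\bar W$ and integrate by parts. We use
$$Z_j\varrho=0,\qquad \partial_m\varrho=-\tfrac12,\qquad Z_j\bar W=\overline{\db_jW},\qquad \bar W\partial_mW=\partial_m|W|^2.$$
The result is
\begin{multline*}
\sum_{j<m}\int\chi^2\varrho_\varepsilon^a|\db_jW|^2+a\mu_J\int\chi^2\varrho_\varepsilon^{a-1}|W|^2\\
=4\mu_J\int\chi(\partial_m\chi)\varrho_\varepsilon^a|W|^2-2\sum_{j<m}\int\chi(Z_j\chi)\varrho_\varepsilon^a\,\bar W\,\db_jW.
\end{multline*}
Apply the Cauchy--Schwarz inequality to the last sum, and note that $\varrho_\varepsilon\le CR$ on the support of $\chi$. We get
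$$I(R)\le\frac{C_*}a\,I(2R),$$
with $C_*$ independent of $R$ and $\nu$. Choose $\nu$ so that $a>2^{m+2}C_*$. Iterating and using $I(R)\le C_\nu R^{m+2}$, we find $I\equiv0$. Since $\varepsilon$ is arbitrary, $W=0$.

So $U_J$ is a polynomial in $w_m$ of sublinear growth on each half-plane $\{w'=\text{const}\}\cap\U$. It is therefore independent of $w_m$, hence constant. The part of degree one of $\mathcal BU=0$ now reads $\db_jU_\emptyset=0$ for $j<m$. Thus $U_\emptyset$ is holomorphic. \qed

\end{document}
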